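\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim*}{Claim}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\cyc}{\langle g\rangle}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\hG}{\widehat G}
\newcommand{\hY}{\widehat Y}
\newcommand{\Rays}{\mathcal R}
\newcommand{\Path}{\mathcal L}
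\DeclareMathOperator{\Isom}{Isom}

\begin{document}

\title[A short proof of the drilling theorem]{A short proof of the drilling theorem for hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Groves, Ha\"issinsky, Manning, Osajda, Sisto and Walsh showed that a hyperbolic group with $2$--sphere boundary can be drilled along an axis whose translates are far apart, and that the drilled group is relatively hyperbolic with $2$--sphere boundary. We give a short proof of their theorem, torsion and orientation-reversing elements included. It starts from a retraction of the complement of one fixed tube onto the annulus at infinity. This yields a single local model for the whole construction, and removes the need to understand the coarse topology of the boundary of a tube.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

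A closed hyperbolic $3$--manifold is determined by its fundamental group, and it is natural to ask how these groups can be recognized. Cannon \cite{Cannon} proposed that the topology of the boundary at infinity is enough.

\begin{conjecture}[Cannon]\label{conj:cannon}
Hyperbolic groups with $2$--sphere boundary are virtually Kleinian.
\end{conjecture}

There is a companion statement for manifolds with cusps.

\begin{conjecture}[Toral relative version]\label{conj:relative}
A group which is hyperbolic relative to a nonempty family of copies of $\Z^2$, with Bowditch boundary a $2$--sphere, is Kleinian.
\end{conjecture}

Groves, Manning and Sisto \cite{GMS} used Dehn filling to deduce the second statement from the first. Groves, Ha\"issinsky, Manning, Osajda, Sisto and Walsh obtained a partial converse.

\begin{thmA}[{\cite[Theorem A]{Drill}}]\label{t:reduction}
Conjecture~\ref{conj:relative} implies Conjecture~\ref{conj:cannon} for residually finite groups.
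\end{thmA}

Their tool is an inverse to Dehn filling, modeled on the removal of a simple closed geodesic from a hyperbolic $3$--manifold.

\begin{definition}[\cite{Drill}]
Let $\cyc$ be a maximal cyclic subgroup of a hyperbolic group $G$. A \emph{drilling of $G$ along $g$} consists of a relatively hyperbolic pair $(\hG,P)$, a subgroup $N\unlhd P$, and an isomorphism $\hG/\ncl N\to G$ which induces an isomorphism $P/N\to\cyc$.
\end{definition}

The purpose of this paper is to give a short proof of their main theorem.

\begin{thmA}[{\cite[Theorem B]{Drill}}]\label{t:drill}
Let $g$ be a loxodromic isometry of a hyperbolic graph $X$ with $\partial X\cong S^2$, and let $\ell$ be a $g$--invariant quasi-geodesic. There is a constant $\Sigma=\Sigma(X,g,\ell)$ with the following property. Let $G\le\Isom(X)$ contain $g$, act freely and cocompactly, and satisfy $d(\ell,a\ell)\ge\Sigma$ for all $a\in G\ssm\cyc$. Then $G$ has a drilling $(\hG,P)$ along $g$ such that:
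\begin{enumerate}
\item $P$ is $\Z^2$ if $g$ preserves the orientation of $\partial X$, and is the Klein bottle group otherwise;
\item $(\hG,P)$ has Bowditch boundary homeomorphic to $S^2$;
\item $\hG$ has torsion exactly when $G$ does.
\end{enumerate}
\end{thmA}

For completeness we recall from \cite{Drill} how the first theorem follows.

\begin{proof}[Proof of Theorem~\ref{t:reduction}]
After passing to finite index, the given group $G$ is torsion-free and preserves the orientation of its boundary. Let $X$ be a Cayley graph and $\cyc$ a maximal cyclic subgroup, with axis $\ell$. This subgroup is a centralizer, so it is separable. Only finitely many double cosets $\cyc a\cyc$ have $d(\ell,a\ell)<\Sigma$, so Theorem~\ref{t:drill} applies to some finite index subgroup $G_1$ containing $g$. By Conjecture~\ref{conj:relative} the drilled group, being torsion-free, is the fundamental group of a one-cusped hyperbolic $3$--manifold. Then $G_1$ is the fundamental group of a Dehn filling of this manifold, and it is Kleinian by geometrization.
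\end{proof}

We keep the overall plan of \cite{Drill}. Axes are unwrapped one at a time, the Cartan--Hadamard theorem controls the hyperbolicity constant, and the final boundary is a limit of uniformly linearly connected spheres, as in \cite{GMS}. The savings come from four changes.

\begin{enumerate}
\item In \cite[Sections 4 and 6]{Drill} the cyclic cover of a tube complement is found by computing the coarse fundamental group of the shell of the tube. We pull the cover back from the annulus at infinity, along a retraction which exists because a surface is an absolute neighborhood retract. We never need to know whether the shell is even coarsely connected.
\item In \cite{Drill} the radius of the tube is chosen after the Cartan--Hadamard scale. This calls for estimates independent of the radius, and for a very large systole. We fix the tube at the outset and replace it by a cusp of constant curvature. There is then just one model space, and no control of its constants is required.
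\item Uniform linear connectivity comes from pushing paths to infinity in the manner of Bestvina and Mess \cite{BM}. This replaces the changes of basepoint, spherical connectivity and bounded valence horoballs of \cite[Sections 5 and 7]{Drill}.
\item The limit of the spheres is identified by a degree argument and Bing's characterization of $S^2$. No planarity criterion, self-similarity, or theory of cut points in Bowditch boundaries is used.
\end{enumerate}

No result of \cite{Drill} or \cite{GMS} is used below. We do not reprove the further results of \cite{Drill} on shells of general quasi-convex sets and on the Cohen--Lyndon property.

\begin{remark}
A proof of Conjecture~\ref{conj:cannon} has recently been announced in \cite{OAI}. Granting it, one could approach Theorem~\ref{t:drill} through the hyperbolization of $3$--orbifolds, but that would derive the theorem from the much deeper statement it was designed to attack. Our proof of Theorem~\ref{t:drill} uses neither \cite{OAI} nor any $3$--manifold topology.
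\end{remark}

Section~\ref{s:outline} outlines the argument and Section~\ref{s:background} lists the standard results it uses. The model space is built in Section~\ref{s:model}. Section~\ref{s:push} treats linear connectivity, Section~\ref{s:partial} the inductive step, and Section~\ref{s:limits} limits of spheres. The proof is assembled in Section~\ref{s:proof}, and Section~\ref{s:index} is a guide to the notation.

\section{Outline of the proof of Theorem~\ref{t:drill}}\label{s:outline}

Let $A$ be the annulus obtained by removing the endpoints of $\ell$ from $\partial X$. The complement of a tube about $\ell$ maps $g$--equivariantly to $A$. We use this map to attach a cusp $A\times(-\infty,0]$ in place of the tube, and then to pull back the universal cover of $A$. The result is a hyperbolic space $U$ which contains a horoball of $\HH^3$ and has boundary $\widetilde A\cup\{\infty\}\cong S^2$. It does not depend on $G$.

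Now put cusps in place of all the $G$--translates of the tube, to get a space $X'$. The drilled group consists of the lifts of elements of $G$ to a certain cover $\hY$ of $X'$. We approximate $\hY$ by spaces in which only some of the tubes have been unwrapped. If $\Sigma$ is large, each of these looks like $X$ or $U$ on large balls. It follows that they are uniformly hyperbolic, and that their boundaries are uniformly linearly connected and have no cut points. Unwrapping one more tube replaces an annulus in the boundary by its universal cover, so all these boundaries are spheres. Their limit $\partial\hY$ is then a sphere as well.

\section{Background}\label{s:background}

General references are \cite[III.H]{BH} and \cite{CDP}. We call a space \emph{$\delta$--hyperbolic} if $(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\delta$ for all $x,y,z,w$, and we always take $\delta\ge1$. Geodesic triangles are then $4\delta$--slim. We write $\overline Y=Y\cup\partial Y$, and $\Lambda Q$ for the limit set of $Q\subset Y$.

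Balls are closed, and isometries between balls match their centers. In geodesic spaces, a homeomorphism $B(x,2k)\to B(y,2k)$ which matches centers and preserves lengths of paths restricts to an isometry $B(x,k)\to B(y,k)$. We use this without comment. Covering spaces carry the lifted length metric. A \emph{$\Z$--cover} is a covering, not necessarily connected, with a deck action of $\Z$ that is simply transitive on fibers.

\subsection{Relative hyperbolicity}
We use Gromov's definition \cite[8.6]{Gromov}, as \cite{Drill} does. The pair $(\hG,P)$ is \emph{relatively hyperbolic} if $\hG$ acts properly and isometrically on a proper geodesic hyperbolic space $Y$, and $P$ is the stabilizer of an open horoball whose distinct translates are disjoint and have cocompact complement. The \emph{Bowditch boundary} of the pair is $\partial Y$ \cite{Bow12}. Horoballs in such a space are quasi-convex and have exactly one limit point.

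\subsection{Quasi-convex sets}
Let $Q$ be a closed subset of a proper geodesic space $Y$. We call $h=d(\cdot,Q)$ the \emph{height}. For $0\le t\le h(x)$ we write $x_t$ for the point of height $t$ on any shortest path from $x$ to $Q$. Given $r\ge0$, an \emph{ascending ray} is a unit speed path $c\colon[r,\infty)\to Y$ with $h(c(t))=t$ for all $t$. These rays are geodesics, and form a locally compact space $\Rays$ under locally uniform convergence.

\begin{lemma}\label{l:qc}
For each $\delta$ there is an integer $\kappa=\kappa(\delta)\ge100\delta$ such that the following hold whenever $Y$ is $\delta$--hyperbolic and $Q$ is $20\delta$--quasi-convex.
\begin{enumerate}
\item\label{i:nbhd} The sets $\{h\le t\}$, $t\ge0$, are $\kappa$--quasi-convex.
\item\label{i:proj} We have $d(x_t,y_t)\le\kappa$ if some geodesic $[x,y]$ lies in $\{h\ge t+\kappa\}$, and also if $d(x,y)\le1$ and $t\le\min\{h(x),h(y)\}$.
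\item\label{i:fill} A loop in $\{h\le t\}$ is homotopic within $\{h\le t+\kappa\}$ to a product of conjugates of loops of length at most $\kappa$.
\item\label{i:rays} The endpoint map $\Rays\to\partial Y\ssm\Lambda Q$ is a continuous proper surjection, and hence a quotient map. Rays $c,c'\in\Rays$ with the same endpoint satisfy $d(c(t),c'(t))\le\kappa$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $x_t$ is a closest point to $x$ in $\{h\le t\}$, the first two items are the usual facts about neighborhoods of, and projections to, quasi-convex sets \cite[Chapter 10]{CDP}. For \eqref{i:fill}, cone the loop to one of its points by geodesics and cut up the resulting thin triangles.

For \eqref{i:rays}, a geodesic from a fixed point of $Q$ to $x$ passes uniformly close to $x_0$. So $x_0$ stays bounded when $x$ is confined to a compact subset of $\overline Y\ssm\Lambda Q$, and Arzel\`a--Ascoli gives surjectivity and properness. The last assertion follows from \eqref{i:proj}, applied to $c(s)$ and $c'(s)$ for large $s$.
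\end{proof}

\subsection{Two criteria for hyperbolicity}

\begin{proposition}[{\cite[Proposition 3.1]{Bow14}}]\label{p:guess}
Suppose that each pair of points $u,v$ in a geodesic space is joined by a path $\Path(u,v)$, and that for some $D$:
\begin{enumerate}
\item $\Path(u,v)$ has diameter at most $D$ when $d(u,v)\le1$;
\item $\Path(u,v)$ always lies within $D$ of $\Path(u,w)\cup\Path(w,v)$.
\end{enumerate}
Then the space is hyperbolic.
\end{proposition}

The reference treats graphs. Apply it to the graph whose vertices are the points of the space, two being adjacent when they are at most $1$ apart.

\begin{theorem}[Cartan--Hadamard, {\cite[Theorem A.1]{Coulon}}]\label{t:CH}
Let $\sigma>10^7\delta_0$. Suppose that all balls of radius $\sigma$ in a length space $Y$ are $\delta_0$--hyperbolic, and that $\pi_1Y$ is normally generated by loops of diameter less than $10^{-5}\sigma$. Then $Y$ is $300\delta_0$--hyperbolic.
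\end{theorem}

\subsection{Visual metrics}
Let $Y$ be proper, geodesic and $\delta$--hyperbolic. For each $w\in Y$ the topology of $\overline Y$ is induced by a metric $d_w$ with
\begin{equation}\label{e:visual}
d_w(x,y)\asymp e^{-\epsilon(x|y)_w}\min\{1,d(x,y)\}\qquad(x\ne y).
\end{equation}
Here $\epsilon>0$ and the implied constants depend only on $\delta$, and the minimum is $1$ if either point is at infinity. See \cite[Chapter 4]{BHK}.

\subsection{Recognizing the sphere}

\begin{theorem}[Bing \cite{Bing}]\label{t:bing}
Let $Z$ be a compact, connected, locally connected metric space with more than one point. If every simple closed curve in $Z$ separates $Z$ and no pair of points does, then $Z\cong S^2$.
\end{theorem}

\section{Unwrapping a single axis}\label{s:model}

Fix $X$, $g$ and $\ell$ as in Theorem~\ref{t:drill}. There is nothing to prove unless some group acts freely and cocompactly on $X$, so we assume this. Then $X$ is locally finite and each of its points is uniformly close to a bi-infinite geodesic.

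Let $L$ be the $\cyc$--orbit of a vertex. It is quasi-convex and at finite Hausdorff distance from $\ell$. Put $h=d(\cdot,L)$, and let $\kappa_0$ be a constant as in Lemma~\ref{l:qc} for $(X,L)$.

\subsection{Retracting to the annulus at infinity}
Let $A=\partial X\ssm\Lambda L$, an open annulus. Since $g$ has north--south dynamics on $\overline X$, the group $\cyc$ acts freely, properly and cocompactly on $X\cup A$. Put
\[
P=\pi_1(A/\cyc),\qquad N=\pi_1A\cong\Z,
\]
so that $P/N=\cyc$. The closed surface $A/\cyc$ is thus a torus if $g$ preserves orientation, and a Klein bottle if not. Give it a flat metric of injectivity radius at least $100$, and lift this metric to $A$ and to the universal cover $\widetilde A$.

\begin{lemma}\label{l:retract}
For some integer $r\ge1$ there is a continuous $g$--equivariant retraction $\pi\colon\{h\ge r\}\cup A\to A$ which sends every geodesic segment of $X$ contained in $\{h\ge r\}$ to a set of diameter less than $1$.
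\end{lemma}

\begin{proof}
A closed surface is an absolute neighborhood retract, so some neighborhood of $A/\cyc$ in the compact metrizable space $(X\cup A)/\cyc$ has a retraction $\bar\pi$ onto $A/\cyc$. By a partition of unity, choose a continuous $\tau\colon X\cup A\to\R$ with $\tau\circ g=\tau+1$. Shrink the neighborhood so that $\bar\pi$ changes $\tau\bmod\Z$ by less than $1/4$. Then $\bar\pi$ has a unique lift $\pi$ with $|\tau\circ\pi-\tau|<1/4$, and this lift is a continuous equivariant retraction. By compactness $h$ is bounded outside the neighborhood, so $\pi$ is defined on $\{h\ge r\}$ for large $r$.

Suppose that there are segments $\gamma_n$ with $d(\gamma_n,L)\to\infty$ whose images have diameter at least $1$. Translate them by powers of $g$ so that shortest paths from $L$ to the $\gamma_n$ all start at the same vertex. These paths subconverge to an ascending ray, with endpoint $\xi\in A$. The geodesics $\gamma_n$ leave every bounded set, so along the subsequence they converge uniformly to $\xi$. This contradicts the continuity of $\pi$ at $\xi$.
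\end{proof}

We fix $r$ and $\pi$ for the rest of the paper, and call $T=\{h<r\}$ the \emph{tube}.

\begin{construction}\label{c:model}
The \emph{cusp} is $A\times(-\infty,0]$ with the metric $e^{2t}ds^2+dt^2$. Let $V$ be the length space obtained from $X\ssm T$ and the cusp by joining each vertex $x$ of height $r$ to $(\pi(x),0)$ by a new segment of length $r$. Extend $h$ linearly over the new segments, and by $h(a,t)=t$ over the cusp. Extend $\pi$ to a map $V\to A$ which is constant on each new segment and is the projection on the cusp.

Let $U\to V$ be the pullback of $\widetilde A\to A$ along $\pi$, and let $\tilde\pi\colon U\to\widetilde A$ be the lift of $\pi$. The preimage of the cusp is $H=\widetilde A\times(-\infty,0]$, which in its own length metric is a horoball of $\HH^3$.
\end{construction}

The spaces $V$ and $U$ are connected, complete and locally compact, hence proper and geodesic. We also write $h$ for the lift of $h$ to $U$. It is $1$--Lipschitz. The group $P$ acts isometrically on $U$, covering the action of $\cyc$ on $V$, and it is cocompact on each set $\{|h|\le k\}$. Lemma~\ref{l:retract} shows:
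\begin{equation}\label{e:lift}
\text{balls and geodesic quadrilaterals of $X$ that miss $T$ lift to $U$.}
\end{equation}

Every $u\in U$ is the origin of a \emph{descending ray} $(u_t)_{t\le h(u)}$, a unit speed path with $h(u_t)=t$. Such a ray follows the lift of a shortest path towards $L$, then a new segment, and then a vertical ray in $H$.

\begin{remark}\label{r:horoball}
Let $c(t)=(a,-t)$ be a vertical ray in $H$. Then $d(u,c(t))-t\to h(u)$. The lower bound holds because $h$ is $1$--Lipschitz, and the upper bound because $d(u_{-t},c(t))\to0$. So $h$ is a horofunction and $H$ is a horoball of $U$.
\end{remark}

\subsection{Geometry of the model}

\begin{proposition}\label{p:Uhyp}
The space $U$ is hyperbolic, and each of its points is uniformly close to a bi-infinite geodesic.
\end{proposition}

\begin{proof}
We first show that descending rays come together.

\begin{claim*}
There are a constant $c_0$ and a function $\omega$ such that, if $d(u,v)\le k$, then any descending rays from $u$ and $v$ satisfy $d(u_t,v_t)\le c_0$ for all $t\le h(u)-\omega(k)$.
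\end{claim*}

Two points of $H$ at distance at most $k$ in $U$ are at distance bounded in terms of $k$ in the metric of $H$. This is clear if one has height less than $-k$, and otherwise follows from cocompactness and properness.

Suppose that $h(u)<r+k+2\kappa_0$, and put $t=\min\{0,h(u),h(v)\}$. Then $h(u)-t$ and the distance in $H$ between $u_t$ and $v_t$ are bounded in terms of $k$. The claim follows because vertical rays converge exponentially.

Otherwise let $x,y\in X$ be the images of $u,v$. By \eqref{e:lift} a geodesic $[x,y]$ lifts to a path from $u$ to $v$. For $r+\kappa_0\le t\le h(u)-k-\kappa_0$, Lemma~\ref{l:qc}\eqref{i:proj} gives $d(x_t,y_t)\le\kappa_0$. The quadrilateral $x,y,y_t,x_t$ misses $T$, so it lifts, and $d(u_t,v_t)\le\kappa_0$. Hence $d(u_t,v_t)\le2r+3\kappa_0$ for $0\le t\le r+\kappa_0$. The rays therefore enter $H$ at a distance bounded independently of $k$, and converge from then on. This proves the claim.

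Fix a descending ray from each point. Let $m(u,v)$ be the largest $t\le\min\{h(u),h(v)\}$ such that $d(u_s,v_s)\le c_0$ for all $s\le t$. Let $\Path(u,v)$ descend from $u$ to height $m(u,v)$, cross to the other ray along a geodesic, and ascend to $v$. The claim gives the first condition of Proposition~\ref{p:guess}.

For the second, put $m=\min\{m(u,w),m(w,v)\}$. Then $d(u_m,v_m)\le2c_0$, so $m(u,v)\ge m-\omega(2c_0)$. Each point of $\Path(u,v)$ is thus within $\omega(2c_0)+c_0$ of some $u_t$ or $v_t$ with $t\ge m$, say the former. If $t\ge m(u,w)$ then $u_t\in\Path(u,w)$. If not, then $t\ge m(w,v)$ and $u_t$ is within $c_0$ of $w_t\in\Path(w,v)$. So $U$ is hyperbolic.

The lift of an ascending ray of $X$, joined to a descending ray, is a bi-infinite geodesic, since $h$ changes along it at unit speed. These geodesics form a nonempty $P$--invariant family, so each set $\{h\le k\}$ lies within bounded distance of their union. It remains to find an ascending ray uniformly close to a given $x\in X$ of large height.

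Take a bi-infinite geodesic $\gamma$ with $z=\gamma(0)$ uniformly close to $x$, and put $t=h(z)-2\kappa_0-1$. By Lemma~\ref{l:qc}\eqref{i:nbhd} one half of $\gamma$, say the positive half, lies in $\{h\ge t+\kappa_0\}$. As $t$ is large its endpoint is not in $\Lambda L$, so $h(\gamma(n))\to\infty$. Shortest paths from $L$ to $\gamma(n)$ pass within $\kappa_0$ of $z_t$ by Lemma~\ref{l:qc}\eqref{i:proj}, and they subconverge to the required ray.
\end{proof}

\subsection{The boundary of the model}
The next lemma will be used twice. Its method, projecting rays that leave the horoball as fast as possible, is that of \cite[Section 7]{Drill}.

\begin{lemma}\label{l:boundary}
Let $(Y,Q)$ and $(Y_+,Q_+)$ be as in Lemma~\ref{l:qc}, with heights $h$ and $h_+$. Let $q\colon\{h_+\ge r\}\to\{h\ge r\}$ be a $\Z$--cover which preserves heights and lengths of paths, and whose deck action extends to an isometric action on $(Y_+,Q_+)$. Suppose that all loops of length at most $3\kappa$ at sufficiently large height lift to loops. Then $q$ induces a $\Z$--cover
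\[
\partial Y_+\ssm\Lambda Q_+\longrightarrow\partial Y\ssm\Lambda Q.
\]
\end{lemma}

\begin{proof}
By path lifting, $q$ induces a $\Z$--cover $\Rays_+\to\Rays$ of the spaces of ascending rays. Asymptotic rays in $\Rays_+$ have asymptotic images. Conversely let $c,c'\in\Rays$ be asymptotic. Geodesics $[c(n),c'(n)]$ form a ladder of loops of length at most $2\kappa+2$, and far out this ladder lifts. So each lift of $c$ is asymptotic to some lift of $c'$.

The quotient maps from $\Rays_+$ to $(\partial Y_+\ssm\Lambda Q_+)/\Z$ and to $\partial Y\ssm\Lambda Q$ therefore have the same fibers, and this identifies the two spaces. The action of $\Z$ on $\Rays_+$ is proper, and the endpoint map is a proper surjection. So the action on $\partial Y_+\ssm\Lambda Q_+$ is proper, and hence free.
\end{proof}

\begin{proposition}\label{p:Usphere}
The boundary of $U$ is a $2$--sphere.
\end{proposition}

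\begin{proof}
By \eqref{e:lift} and Lemma~\ref{l:boundary}, $\partial U\ssm\Lambda H$ is a $\Z$--cover of $A$. Let $\Rays$ be the space of ascending rays in $X$. The map $(c,t)\mapsto\pi(c(t))$ is continuous on $\Rays\times[r,\infty]$. By homotopy lifting, $\tilde c\mapsto\lim_{t\to\infty}\tilde\pi(\tilde c(t))$ is a continuous $N$--equivariant map from the ascending rays of $U$ to $\widetilde A$. The values on two asymptotic rays lie over the same point of $A$, and are at most $1$ apart by Lemma~\ref{l:retract}, so they agree.

We obtain a map $\partial U\ssm\Lambda H\to\widetilde A$ of $\Z$--covers of $A$, and any such map is a homeomorphism. Since $\Lambda H$ is a point, $\partial U$ is the one-point compactification of a plane.
\end{proof}

\begin{notation}\label{n:delta}
Fix $\delta_0$ so that $X$, $U$ and $\HH^3$ are $\delta_0$--hyperbolic, each of their points is within $\delta_0$ of a bi-infinite geodesic, $L\subset X$ and $H\subset U$ are $\delta_0$--quasi-convex, and $L$ is within Hausdorff distance $\delta_0$ of every geodesic joining its limit points. Put $\delta=300\delta_0$ and $\kappa=\kappa(\delta)$.
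\end{notation}

\section{Pushing paths to infinity}\label{s:push}

A space is \emph{$\sigma$--modeled} if each of its balls of radius $\sigma$ is isometric to a ball of radius $\sigma$ in $X$ or in $U$. We show that for large $\sigma$ the boundaries of $\delta$--hyperbolic $\sigma$--modeled spaces are uniformly linearly connected. As in \cite{Drill}, the underlying reason is that $\partial X$, $\partial\HH^3$ and $\partial U$ have no cut points. We exploit this through a variant of the local condition of \cite{BM}; compare \cite{BK}.

For a given point $x$, write
\[
b_z(y)=d(z,y)-d(z,x)=d(x,y)-2(y|z)_x .
\]

\begin{definition}
Let $D\ge40\delta$. The point $x$ is \emph{$D$--good} if for every $z$:
\begin{enumerate}
\item[(a)] some $y\in B(x,31\delta)$ has $b_z(y)\ge27\delta$;
\item[(b)] any two points of $B(x,40\delta)\cap\{b_z\ge20\delta\}$ are joined by a path in $B(x,D)\cap\{b_z\ge10\delta\}$.
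\end{enumerate}
\end{definition}

\begin{lemma}\label{l:good}
Let $M$ be $X$, $U$ or $\HH^3$. For each compact $F\subset M$ there is a $D$ such that all points of $F$ are $D$--good.
\end{lemma}

\begin{proof}
Given $z$, hyperbolicity lets us orient any bi-infinite geodesic $\gamma$ so that for all $t\ge0$
\begin{equation}\label{e:half}
(\gamma(t)|z)_{\gamma(0)}\le\delta,\qquad\text{that is,}\qquad b_z(\gamma(t))\ge b_z(\gamma(0))+t-2\delta .
\end{equation}
Taking $\gamma(0)$ within $\delta$ of $x$ and $y=\gamma(30\delta)$ proves (a).

Suppose that for each large $n$, (b) fails with $D=n$ for some $x_n\in F$, some $z_n$ and some pair $y_n,y_n'$. Pass to a subsequence so that $x_n,y_n,y_n'$ converge to $x,y,y'$, the $z_n$ converge to $z\in\overline M$, and the $1$--Lipschitz functions $b_{z_n}$ converge locally uniformly to a function $b$.

Let $\zeta\in\partial M\ssm\{z\}$. The products $(u|z_n)_{x_n}$ are bounded for $u$ near $\zeta$ and $n$ large, so $b(u)\to\infty$ as $u\to\zeta$. Geodesics between points near $\zeta$ stay near $\zeta$. Hence all points of $M$ near $\zeta$ lie in a single path component of $\{b>15\delta\}$. This component is a locally constant function of $\zeta$. As $\partial M$ is a sphere, $\partial M\ssm\{z\}$ is connected, so it is the same component $O$ for all $\zeta$.

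Take $\gamma$ with $\gamma(0)$ within $\delta$ of $y$, oriented so that \eqref{e:half} holds for infinitely many $z_n$. Then $\gamma(\infty)\ne z$, and $b\ge17\delta$ on $[y,\gamma(0)]\cup\gamma[0,\infty)$. So $y\in O$, and likewise $y'\in O$. Join them by a path in $O$ and extend it by geodesics to $y_n$ and $y_n'$. For large $n$ the result lies in $B(x_n,n)\cap\{b_{z_n}\ge10\delta\}$, a contradiction.
\end{proof}

\begin{proposition}\label{p:push}
There is an integer $\Delta$ with the following property. Let $Y$ be proper, geodesic, $\delta$--hyperbolic and $\Delta$--modeled. Let $w\in Y$ and write $|\cdot|=d(w,\cdot)$. Then for every path $\alpha\colon\R\to Y$ there is a path $\alpha'\colon\R\to Y$ with
\[
d(\alpha(s),\alpha'(s))\le\Delta+1\quad\text{and}\quad|\alpha'(s)|\ge|\alpha(s)|+1\qquad\text{for all }s.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{l:good} and cocompactness, all points of $X$ and $\HH^3$ are $\Delta_1$--good for some $\Delta_1$. In the same way all $u\in U$ with $|h(u)|\le r+2\Delta_1$ are $\Delta$--good for some $\Delta\ge\Delta_1$. For any other $u\in U$, the ball $B(u,\Delta_1)$ is isometric to a ball in $\HH^3$ or, by \eqref{e:lift}, in $X$. So for each $x\in Y$ there is a $D\in\{\Delta_1,\Delta\}$ such that $B(x,D)$ is isometric to a ball about a $D$--good point. In particular (a) and (b) hold at $x$ for all $z\in B(x,D)$.

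Take $z\in[x,w]$ at distance $\min\{D,|x|\}$ from $x$. For $y\in B(x,D)$, hyperbolicity gives $(y|w)_x-\delta\le(y|z)_x\le(y|w)_x$, so $b_w(y)\le b_z(y)\le b_w(y)+2\delta$. Therefore:
\begin{enumerate}
\item[(a$'$)] some $y\in B(x,31\delta)$ has $|y|\ge|x|+25\delta$;
\item[(b$'$)] any two points of $B(x,40\delta)$ with $|\cdot|\ge|x|+20\delta$ are joined in $B(x,\Delta)$ by a path on which $|\cdot|\ge|x|+8\delta$.
\end{enumerate}
Divide $\R$ into intervals $[s_i,s_{i+1}]$ whose images under $\alpha$ have diameter at most $1$. Choose $\alpha'(s_i)$ by applying (a$'$) at $\alpha(s_i)$. Then join $\alpha'(s_i)$ to $\alpha'(s_{i+1})$ by applying (b$'$) at $\alpha(s_i)$.
\end{proof}

We call a metric space \emph{$\lambda$--linearly connected} if any two points $x,y$ are joined by a path of diameter at most $\lambda\,d(x,y)$.

\begin{corollary}\label{c:lc}
There is a $\lambda$ such that, for all $Y$ and $w$ as in Proposition~\ref{p:push}:
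\begin{enumerate}
\item\label{i:dense} $d_w(x,\partial Y)\le\lambda e^{-\epsilon|x|}$ for all $x\in Y$;
\item\label{i:lc} $(\partial Y,d_w)$ is $\lambda$--linearly connected;
\item\label{i:nocut} the complement of each point in $\partial Y$ is path connected.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply the proposition repeatedly to a path $\alpha$. By \eqref{e:visual}, the $k$th step moves the point with parameter $s$ a $d_w$--distance $O(e^{-\epsilon(|\alpha(s)|+k)})$. So the paths converge uniformly to a path $\alpha_\infty$ in $\partial Y$ with
\[
d_w(\alpha(s),\alpha_\infty(s))=O(e^{-\epsilon|\alpha(s)|}).
\]
Constant paths give \eqref{i:dense}.

For \eqref{i:lc}, let $\alpha$ be a geodesic between $\xi,\eta\in\partial Y$. Then $\alpha_\infty$ extends to a path from $\xi$ to $\eta$. All $x,y\in\alpha$ satisfy $|x|\ge(x|y)_w\ge(\xi|\eta)_w-O(\delta)$. So both $\alpha$ and $\alpha_\infty$ have diameter $O(d_w(\xi,\eta))$.

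For \eqref{i:nocut}, let $\zeta\notin\{\xi,\eta\}$, and let $w$ tend to $\zeta$ along a geodesic from $\xi$. Then $d_w(\xi,\eta)\to0$ while $d_w(\xi,\zeta)$ stays bounded below. Eventually the path from $\xi$ to $\eta$ given by \eqref{i:lc} misses $\zeta$.
\end{proof}

\section{Partial drillings}\label{s:partial}

\begin{notation}\label{n:sigma}
Put
\[
\sigma=\max\{\Delta,10^8\kappa\},\qquad\rho=r+20\kappa\sigma,\qquad\Sigma=3\rho+2d_{\mathrm{Haus}}(L,\ell).
\]
These numbers depend only on $X$, $g$ and $\ell$. Write $X_\rho$, $V_\rho$ and $U_\rho$ for the connected sets $\{h\le\rho\}$ in $X$, $V$ and $U$.
\end{notation}

From now on $G$ is as in Theorem~\ref{t:drill}, with this $\Sigma$. Thus $d(L,aL)\ge3\rho$ for $a\in G\ssm\cyc$. An element $a$ commuting with $g$ preserves $\Lambda L$, so that $d(L,aL)\le2\delta_0$. Hence $\cyc$ is a maximal cyclic subgroup of $G$.

\subsection{Admissible covers}
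Let $X'$ be obtained from $X$ by replacing every translate of $T$ by a cusp and new segments, as in Construction~\ref{c:model}. That construction is $\cyc$--equivariant, so $G$ acts properly and isometrically on $X'$. We now let $h$ denote the $G$--invariant height function. It is $d(\cdot,GL)$ on $X$, is extended over the new parts of $X'$ as before, and is lifted to covers.

The components of $\{h\le\rho\}$ are called \emph{collars}. Those of $X$ are copies of $X_\rho$ and those of $X'$ are copies of $V_\rho$. An \emph{outer ball} is a ball of radius $2\sigma$ whose center has height at least $\rho-2\sigma$. The outer balls of $X'$ are also balls of $X$. Every ball of radius $2\sigma$ either is an outer ball or lies in a collar.

\begin{definition}
A connected cover $Y'\to X'$ is \emph{admissible} if it is trivial over each outer ball, and its restriction to each collar of $Y'$ is a copy of either the identity of $V_\rho$ or the cover $U_\rho\to V_\rho$. We call the collar \emph{wrapped} in the first case and \emph{unwrapped} in the second.

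The associated \emph{partial drilling} $Y$ is obtained by putting the tube back into every wrapped collar. Each collar of $Y$ is thus a copy of $X_\rho$ or $U_\rho$, and we call its copy of $L$ or $H$ the \emph{core}.
\end{definition}

For example, the trivial cover is admissible and gives $X$. Every partial drilling is a proper geodesic space.

\begin{lemma}\label{l:partial}
Let $Y$ be a partial drilling.
\begin{enumerate}
\item\label{i:modeled} $Y$ is $\sigma$--modeled.
\item\label{i:sep} Distinct collars of $Y$ are at least $\sigma$ apart.
\item\label{i:cores} If $Y$ is $\delta$--hyperbolic then all cores are $20\delta$--quasi-convex. Copies of $L$ have two limit points, and copies of $H$ are horoballs of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
A ball of radius $2\sigma$ either is a copy of an outer ball of $X$ or lies in a collar. This gives \eqref{i:modeled}.

Suppose that a path of length at most $\sigma$ joins points $y,y'$ of height $\rho$. Their images $x,x'$ lie in the same collar of $X$. Descend a distance $\kappa$ from each, and join the resulting points by a geodesic. By Lemma~\ref{l:qc}\eqref{i:nbhd} this gives a path from $x$ to $x'$ inside the collar, of length at most $\sigma+4\kappa$. It lies in the outer ball about $x$, so it lifts to a path in $\{h\le\rho\}$ from $y$ to $y'$. This proves \eqref{i:sep}.

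For \eqref{i:cores}, two points of a core are joined within $\delta_0$ of the core by a geodesic of $X$ or $U$. In $Y$ this path is a $\sigma$--local geodesic, so any geodesic of $Y$ with the same endpoints lies within $12\delta$ of it \cite[III.H.1.13]{BH}. Similarly a copy of $L$ is at finite Hausdorff distance from a bi-infinite $\sigma$--local geodesic, which is a quasi-geodesic. For a copy of $H$, the argument of Remark~\ref{r:horoball} applies to the function equal to $h$ on $H$ and to $d(\cdot,H)$ elsewhere.
\end{proof}

\subsection{Unwrapping one more collar}
Call an admissible cover \emph{spherical} if its partial drilling is $\delta$--hyperbolic with boundary a $2$--sphere.

\begin{proposition}\label{p:step}
Let $Y'$ be spherical and let $C$ be a wrapped collar. There is a $\Z$--cover $Y_+'\to Y'$ such that $Y_+'$ is spherical and the preimage of $C$ is an unwrapped collar.
\end{proposition}

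\begin{proof}
We also write $C$ for the corresponding collar of $Y$. Identify it with $X_\rho$ by projecting to $X$ and applying an element of $G$. Let $h_L$ be the distance in $Y$ to its core $L$. The notation $x_t$ refers to $(Y,L)$, to which Lemma~\ref{l:qc} applies.

\smallskip
\noindent\emph{Step 1: the cover.}
We extend $\pi$ from $C$ to all of $Y'$. First define a map $f$, with values in $C$, on the collars and the remaining vertices. On $C$ it is the identity. At a vertex $x$ outside the collars, $f(x)=x_\rho$. On any other collar $C'$ it is constant, equal to $z_\rho$ for some $z\in C'$. The set $C'$ is $\kappa$--quasi-convex and lies in $\{h_L\ge\rho+\sigma\}$. So by Lemma~\ref{l:qc}\eqref{i:proj}, $z_\rho$ is within $\kappa$ of $x_\rho$ for every $x\in C'$. By the same lemma, $f$ sends adjacent vertices to points at most $2\kappa$ apart.

Let $B$ be the union of the edges which meet a given outer ball. The set consisting of $B\cap C$ and the $f$--images of the vertices of $B$ has diameter at most $9\kappa\sigma$ in $Y$, and lies at height at least $\rho-5\sigma$. By the choice of $\rho$, geodesics between its points stay above height $r$, and so project to $X$. The set therefore lies in a ball of $X$ that misses $T$. By Lemma~\ref{l:retract}, $\pi$ maps it into a disc of radius $1$ in $A$.

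We can thus define a continuous map $\pi_Y\colon Y'\to A$ which equals $\pi\circ f$ on collars and vertices, and sends each remaining edge to the shortest segment between the images of its ends. It equals $\pi$ on $C$, is constant on every other collar, and maps each outer ball into a disc. Let $Y_+'\to Y'$ be the pullback of $\widetilde A\to A$ along $\pi_Y$. The preimage of $C$ is $U_\rho$, so $Y_+'$ is connected. The cover is trivial over the outer balls and the other collars, so $Y_+'$ is admissible.

Let $Y_+$ be its partial drilling, $H$ the new core, and $h_+=d(\cdot,H)$. We have a $\Z$--cover
\[
q\colon\{h_+\ge r\}\to\{h_L\ge r\}\qquad\text{with}\qquad h_L\circ q=h_+ ,
\]
whose deck action extends to $Y_+$. Call a loop \emph{short} if it has length at most $3\kappa$. A short loop in $\{h_L\ge\rho-2\sigma\}$ lies in an outer ball or in a collar other than $C$, so it lifts to a loop.

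\smallskip
\noindent\emph{Step 2: hyperbolicity.}
By Lemma~\ref{l:partial}\eqref{i:modeled} and Theorem~\ref{t:CH}, it is enough to show that short loops normally generate $\pi_1Y_+$. Put $t_0=\rho-\sigma$. After a homotopy, a loop in $Y_+$ is a concatenation of arcs of length at most $1$, each lying in $\{h_+\le t_0\}$ or in $\{h_+\ge t_0\}$. From each endpoint of an arc of the second kind choose a shortest path down to height $t_0$.

Suppose that such an arc projects to an arc from $x$ to $y$ in $Y$. By Lemma~\ref{l:qc}\eqref{i:proj}, the geodesics $[x_t,y_t]$, for integers $t\ge t_0$, cut the strip between the two projected paths into short loops. These lie in $\{h_L\ge\rho-2\sigma\}$, so they lift. Modulo short loops we can therefore replace each such arc by a lift of $[x_{t_0},y_{t_0}]$. The resulting loop lies in $\{h_+\le t_0+\kappa\}$. By Lemma~\ref{l:qc}\eqref{i:fill} for $(U,H)$, it is a product of conjugates of short loops inside $U_\rho$.

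\smallskip
\noindent\emph{Step 3: the boundary.}
By Lemma~\ref{l:partial}\eqref{i:cores}, $\Lambda H$ is a point and $\partial Y\ssm\Lambda L$ is an annulus. By Lemma~\ref{l:boundary}, $\partial Y_+\ssm\Lambda H$ is a $\Z$--cover of this annulus. It is connected by Corollary~\ref{c:lc}\eqref{i:nocut}, so it is a plane. Its one-point compactification $\partial Y_+$ is a sphere.
\end{proof}

\subsection{Unwrapping every collar}
Consider the loops of $X'$ that lie in an outer ball, together with those that lie in a collar and lift to loops in $U_\rho$. Let $\hY\to X'$ be the regular cover corresponding to the normal subgroup they generate. All lifts of these loops to an admissible cover are closed. So $\hY$ covers every admissible cover, respecting any compatible choice of basepoints. Fix a point $\hat y\in\hY$ of height $\rho$.

\begin{proposition}\label{p:approx}
The cover $\hY$ is admissible and all its collars are unwrapped. For each $n$, the ball $B(\hat y,n)$ is isometric to a ball $B(y_n,n)$ in a $\delta$--hyperbolic partial drilling $Y_n$ with $\partial Y_n\cong S^2$. In particular $\hY$ is $\delta$--hyperbolic.
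\end{proposition}

\begin{proof}
Only finitely many collars $C_1,\dots,C_m$ of $\hY$ meet the compact ball $B(\hat y,2n+\kappa)$. Start from the spherical cover $X'$. For $j=1,\dots,m$ in turn, apply Proposition~\ref{p:step} to the image of $C_j$ if that image is wrapped, and lift the map from $\hY$ to the new cover. Collars lying over unwrapped collars are unwrapped. So we reach a spherical $Y'$ and a covering $p\colon\hY\to Y'$ for which every $p(C_j)$ is unwrapped.

By the definition of $\hY$, loops in outer balls and in unwrapped collars of $Y'$ lift to loops under $p$. In particular each $C_j$ is a copy of $U_\rho$. Since $n$ is arbitrary, the first assertion follows.

Let $y=p(\hat y)$. The ball $B(y,2n+\kappa)$ meets no wrapped collar, so it is also a ball in the partial drilling $Y$, and its loops of length at most $\kappa$ lift to loops in $\hY$. By Lemma~\ref{l:qc}\eqref{i:fill} with $Q=\{y\}$, so do all loops in $B(y,2n)$. Hence $p$ maps $B(\hat y,2n)$ homeomorphically onto $B(y,2n)$, and we take $(Y_n,y_n)=(Y,y)$.
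\end{proof}

\section{Hausdorff limits of spheres}\label{s:limits}

The following is a case of Whyburn's theorem on limits of spheres \cite{Whyburn}; see \cite{Dott} for a modern account in the setting of length spaces. We give a direct proof.

\begin{proposition}\label{p:limit}
Let $S_n$ be $\lambda$--linearly connected topological $2$--spheres in a compact metric space $\Omega$, converging in the Hausdorff metric to a compact set $Z$. Suppose that $Z$ is connected and locally connected, has more than one point, and that the complement of each of its points is path connected. Then $Z\cong S^2$.
\end{proposition}

\begin{proof}
Both conditions in Theorem~\ref{t:bing} follow from one observation.

\begin{claim*}
Let $E\subset Z$ be a continuum or empty, let $W\subset\Omega$ be an open set containing $Z\ssm E$, and let $u\colon W\to S^1$ be continuous. Then $u$ has degree zero on every loop $\alpha$ in $Z\ssm E$.
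\end{claim*}

Subdivide $\alpha$ finely, move the subdivision points to nearby points of $S_n$, and join these by linear connectivity. This gives loops $\alpha_n$ in $S_n$ converging uniformly to $\alpha$. It suffices to show that $\alpha_n$ is null-homotopic in $W$ for large $n$. If $E$ is empty this is clear, since eventually $S_n\subset W$.

Otherwise, all limit points of the sets $S_n\ssm W$ lie in $E$. So there are $\eta_n\to0$ with $\eta_n>d_{\mathrm{Haus}}(S_n,Z)$ such that $F_n=\{x\in S_n: d(x,E)\le\eta_n\}$ contains $S_n\ssm W$. Join each pair of points of $F_n$ at distance at most $3\eta_n$ by a path in $S_n$ of diameter at most $3\lambda\eta_n$, and let $E_n$ be the closure of the union. It is connected because $E$ is, and it misses $\alpha_n$ for large $n$. The components of the complement of a continuum in a $2$--sphere are simply connected. So $\alpha_n$ contracts in $S_n\ssm E_n\subset W$, proving the claim.

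Suppose that a simple closed curve $J$ does not separate $Z$. Let $u\colon W\to J$ be a retraction of an open neighborhood of $J$ in $\Omega$. The space $Z\ssm J$ is connected, locally connected and locally compact. So its compact subset $Z\ssm W$ is empty or lies in a continuum $E\subset Z\ssm J$. Since $u$ has degree one on $J$, this contradicts the claim.

Suppose next that $Z\ssm\{a,b\}$ is the disjoint union of nonempty open sets $O_+$ and $O_-$. A point of $O_\pm$ can be joined to $a$ avoiding $b$, and to $b$ avoiding $a$. This gives paths $\beta_\pm$ from $a$ to $b$ in $O_\pm\cup\{a,b\}$. Choose a continuous $\tau\colon Z\to\R$ with $\tau(a)=0$ and $\tau(b)=1/2$, and define $u\colon Z\to\R/\Z$ to be $\pm\tau$ on $O_\pm\cup\{a,b\}$. This map is continuous, extends to a neighborhood of $Z$, and has degree one on $\beta_+\beta_-^{-1}$. That contradicts the claim with $E$ empty.
\end{proof}

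\section{Proof of Theorem~\ref{t:drill}}\label{s:proof}

The family of loops defining $\hY$ is $G$--invariant, so each element of $G$ lifts to an isometry of $\hY$. Let $\hG$ be the group of all these lifts. There is an exact sequence
\[
1\to K\to\hG\to G\to1,
\]
where $K$ is the deck group of $\hY\to X'$.

\begin{proposition}\label{p:drilling}
The group $P$ embeds in $\hG$ so that $(\hG,P)$, with the subgroup $N$, is a drilling of $G$ along $g$. Its Bowditch boundary is $\partial\hY$.
\end{proposition}

\begin{proof}
The group $\hG$ acts properly on the hyperbolic space $\hY$ and permutes the cores transitively. The cores are disjoint horoballs by Lemma~\ref{l:partial}. The action on $\{h\ge0\}$ is cocompact, since the same is true of $G$ acting on $X'$. So $\hG$ is hyperbolic relative to the stabilizer of a core, with boundary $\partial\hY$.

Let $H$ be a core over the cusp whose stabilizer in $G$ is $\cyc$. It is the universal cover of that cusp. A lift of $g^k$, to $H$ or to $\hY$, is determined by its value at one point, and this value can be prescribed anywhere in the appropriate fiber. So the stabilizer of $H$ is the group of all lifts to $H$ of powers of $g$, which is $P$. Under this identification $P\cap K=N$, and $P$ maps onto $\cyc$.

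It remains to see that $K=\ncl N$. The stabilizer in $K$ of any collar is a $\hG$--conjugate of $N$. So the cover $\hY/\ncl N\to X'$, which has degree $[K:\ncl N]$, is trivial over all collars as well as over all outer balls. Putting the tubes back, we get a connected cover of $X$ of the same degree, in which all loops of length at most $\kappa$ lift to loops. By Lemma~\ref{l:qc}\eqref{i:fill} its degree is one.
\end{proof}

Conclusion (1) of the theorem was noted when $P$ was defined in Section~\ref{s:model}. The next two propositions give conclusions (2) and (3).

\begin{proposition}
The boundary of $\hY$ is a $2$--sphere.
\end{proposition}

\begin{proof}
Take $(Y_n,y_n)$ from Proposition~\ref{p:approx}, and use the visual metrics based at $y_n$ and $\hat y$. Corollary~\ref{c:lc} applies to $\hY$ and to every $Y_n$. In each of these spaces, the set of points at distance $n$ from the basepoint is within Hausdorff distance $O(e^{-\epsilon n})$ of the boundary, by \eqref{e:visual} and Corollary~\ref{c:lc}\eqref{i:dense}. By \eqref{e:visual} again, the isometries $B(\hat y,n)\to B(y_n,n)$ are uniformly bi-Lipschitz for the visual metrics. We obtain maps $\varphi_n\colon\partial\hY\to\partial Y_n$ which are uniformly bi-Lipschitz and surjective, up to additive errors tending to $0$.

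The spaces $\partial Y_n$ are therefore uniformly totally bounded, with bounded diameters. By Gromov's compactness theorem \cite[Section 6]{GromovGrowth}, a subsequence embeds isometrically in a compact metric space and converges there to a compact set $Z$. By a diagonal argument the $\varphi_n$ subconverge to a bi-Lipschitz homeomorphism $\partial\hY\to Z$.

Distinct cores of $\hY$ have distinct limit points, so $Z$ has more than one point. Corollary~\ref{c:lc} supplies the other hypotheses of Proposition~\ref{p:limit}, and so $Z\cong S^2$.
\end{proof}

The argument about torsion is essentially that of \cite[Section 10]{Drill}.

\begin{proposition}
The group $\hG$ has torsion if and only if $G$ does.
\end{proposition}

\begin{proof}
A finite group of isometries of a geodesic $\delta$--hyperbolic space has an orbit of diameter at most $20\delta$ \cite[III.$\Gamma$.3.3]{BH}.

Let $a\in K$ have finite order, and choose $y\in\hY$ with $d(y,ay)\le20\delta$. If $y$ lies in a collar, then $a$ preserves it by Lemma~\ref{l:partial}\eqref{i:sep}, so $a$ is conjugate into the torsion-free group $P$. If not, then $y$ and $ay$ lie in one outer ball and have the same image in $X'$, so they are equal. Either way $a=1$. Thus $K$ is torsion-free, and torsion in $\hG$ survives in $G$.

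Conversely let $a\in G$ have finite order $m>1$, and let $x\in X$ have an $\langle a\rangle$--orbit of diameter at most $20\delta$. Collars of $X$ have infinite cyclic stabilizers, so $x$ lies in no collar. Lift the outer ball about $x$ to a ball $B$ about a point $\hat x\in\hY$, and let $\hat a$ be the lift of $a$ with $\hat a\hat x\in B$. If $\hat a^k\hat x$ is within $20\delta$ of $\hat x$, then $\hat a^{k+1}\hat x$ is within $40\delta$ of $\hat x$. It is then the point of $B$ over $a^{k+1}x$, so it is in fact within $20\delta$ of $\hat x$. By induction $\hat a^m\hat x=\hat x$. Since $\hat a^m\in K$, the element $\hat a$ has order $m$.
\end{proof}

This completes the proof of Theorem~\ref{t:drill}.

\section{Notation index}\label{s:index}

\begin{itemize}
\item $L$ is an orbit of $\cyc$ and $A=\partial X\ssm\Lambda L$. The groups $P$ and $N$ are the fundamental groups of $A/\cyc$ and of $A$.
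\item $T$ is the tube of radius $r$ about $L$, and $\pi$ maps its complement to $A$ (Lemma~\ref{l:retract}).
\item $V$ is $X$ with a cusp in place of $T$. Its $\Z$--cover $U$ contains the horoball $H$ (Construction~\ref{c:model}).
\item $X'$ is $X$ with a cusp in place of every translate of $T$. The symbols $Y'$ and $Y$ denote an admissible cover of $X'$ and its partial drilling, and $\hY$ is the cover on which $\hG$ acts (Section~\ref{s:partial}).
\item The constants are chosen in the order $r$ (Lemma~\ref{l:retract}), then $\delta_0,\delta,\kappa$ (Notation~\ref{n:delta}), then $\Delta$ (Proposition~\ref{p:push}), and finally $\sigma,\rho,\Sigma$ (Notation~\ref{n:sigma}).
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BM} M. Bestvina and G. Mess, \emph{The boundary of negatively curved groups}, J. Amer. Math. Soc. \textbf{4} (1991), 469--481.

\bibitem{Bing} R. H. Bing, \emph{The Kline sphere characterization problem}, Bull. Amer. Math. Soc. \textbf{52} (1946), 644--653.

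\bibitem{BHK} M. Bonk, J. Heinonen and P. Koskela, \emph{Uniformizing Gromov hyperbolic spaces}, Ast\'erisque \textbf{270} (2001).

\bibitem{BK} M. Bonk and B. Kleiner, \emph{Quasi-hyperbolic planes in hyperbolic groups}, Proc. Amer. Math. Soc. \textbf{133} (2005), 2491--2494.

\bibitem{Bow12} B. H. Bowditch, \emph{Relatively hyperbolic groups}, Internat. J. Algebra Comput. \textbf{22} (2012), 1250016.

\bibitem{Bow14} B. H. Bowditch, \emph{Uniform hyperbolicity of the curve graphs}, Pacific J. Math. \textbf{269} (2014), 269--280.

\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem{Cannon} J. W. Cannon, \emph{The theory of negatively curved spaces and groups}, in: Ergodic theory, symbolic dynamics, and hyperbolic spaces, Oxford Univ. Press, 1991, 315--369.

\bibitem{CDP} M. Coornaert, T. Delzant and A. Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.

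\bibitem{Coulon} R. Coulon, \emph{On the geometry of Burnside quotients of torsion free hyperbolic groups}, Internat. J. Algebra Comput. \textbf{24} (2014), 251--345.

\bibitem{Dott} T. Dott, \emph{Gromov--Hausdorff limits of closed surfaces}, arXiv:2208.13890.

\bibitem{GromovGrowth} M. Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. IH\'ES \textbf{53} (1981), 53--73.

\bibitem{Gromov} M. Gromov, \emph{Hyperbolic groups}, in: Essays in group theory, MSRI Publ. 8, Springer, 1987, 75--263.

\bibitem{Drill} D. Groves, P. Ha\"issinsky, J. F. Manning, D. Osajda, A. Sisto and G. S. Walsh, \emph{Drilling hyperbolic groups}, arXiv:2406.14667.

\bibitem{GMS} D. Groves, J. F. Manning and A. Sisto, \emph{Boundaries of Dehn fillings}, Geom. Topol. \textbf{23} (2019), 2929--3002.

\bibitem{OAI} OpenAI, \emph{A modulus proof of Cannon's conjecture}, preprint, September 2026, \url{https://github.com/openai/math}.

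\bibitem{Whyburn} G. T. Whyburn, \emph{On sequences and limiting sets}, Fund. Math. \textbf{25} (1935), 408--426.

\end{thebibliography}

\end{document}
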